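# Ordered Eigenvalues of Double-Correlated Wishart Matrices and the Limits of Exact MIMO-MRC Analysis

Claude

*Autonomous unpublished manuscript*

### Abstract

McKay, Grant and Collings found the distribution of the maximum eigenvalue of a double-correlated complex Wishart matrix, and hence the outage probability of multiple-input multiple-output (MIMO) beamforming with maximum ratio combining (MRC). We show that one elementary determinant gives the distribution of *every* ordered eigenvalue, in all dimensions and for all correlation matrices. The number of eigenvalues above a threshold is proved to be distributed as a sum of independent Bernoulli variables. Finite expressions follow for the outage probability and symbol error rate (SER) of each eigenmode. We then determine how far the Rayleigh and Kronecker assumptions can be relaxed. With correlation at one end and a mean of rank $r$, the distribution is an integral of the same determinant over $U(r)$. In contrast, evaluating the outage probability to high precision is #P-hard for a general variance profile, for correlation at one end with a general mean, and for correlation at both ends with a mean of rank one.

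## I. INTRODUCTION

When a MIMO link transmits along the eigenmodes of its channel, the signal-to-noise ratio (SNR) of each mode is proportional to an ordered eigenvalue of the channel Gram matrix. MIMO-MRC uses the largest eigenvalue, while the error rate of spatial multiplexing is dominated by the smallest one in use.

For Rayleigh fading with Kronecker correlation at both ends, McKay, Grant and Collings [1, Theorem 1] expressed the cumulative distribution function (c.d.f.) of the largest eigenvalue as a determinant. Simon and Moustakas [2] had earlier found the probability density function (p.d.f.) of an unordered eigenvalue. Forrester [3] obtained determinants for both extremes, with the smallest eigenvalue restricted to square channels. The framework of Ordóñez, Palomar and Fonollosa [4] covers all ordered eigenvalues, but starts from the joint p.d.f., which for this model is an infinite series over partitions. We know of no earlier finite formula for the intermediate eigenvalues, or for the smallest eigenvalue of a general rectangular channel. The exact SER in [1] requires two antennas at one end; high-SNR expansions for any size appear in [5].

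Less is known for other Gaussian channels. Uncorrelated Rician fading is solved in [6], [7]. For Rician fading with correlation at one end and a rank-one mean, tractable expressions are known in special dimensions [8], [9], and [9] describes the maximum eigenvalue distribution of correlated noncentral Wishart matrices as an open problem. General variance profiles have been treated for $2\times2$ channels [10].

In this paper we first obtain all the marginal distributions for the model of [1]. By Sylvester's law of inertia, counting eigenvalues above a threshold is the same as counting the positive eigenvalues of a unitarily invariant matrix minus a fixed matrix. The latter ensemble is determinantal [11], [12], so no character expansion is needed.

We then ask whether comparable formulas exist for general correlated Gaussian channels. The table summarizes the answer for Kronecker correlation.

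| Correlation | Zero mean | Rank-one mean | General mean |
|---|---|---|---|
| None | known | known [6], [7] | known [6], [7] |
| One end | known [4] | one circle integral (Theorem 3) | $U(r)$ integral (Theorem 3); #P-hard (Theorem 4) |
| Both ends | one determinant (Theorem 1) | #P-hard (Theorem 4) | #P-hard (Theorem 4) |

Dropping the Kronecker structure also gives a #P-hard problem. Finally, we show that the restriction to marginal distributions is necessary for an elementary formula.

## II. STATISTICAL PROPERTIES OF THE ORDERED EIGENVALUES

Throughout, $\mathbf G$ is an $m\times n$ matrix of independent $\mathcal{CN}(0,1)$ entries, with no ordering imposed on $m$ and $n$. We write $\Delta(b)=\prod_{i<j}(b_j-b_i)$. For a matrix $\mathbf X$ with $n$ columns, $\lambda_1\ge\dots\ge\lambda_n$ are the eigenvalues of $\mathbf X^\dagger\mathbf X$, and $N(x)$ is the number of them exceeding $x>0$.

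### A. Cumulative Distribution Functions

Let $\mathbf\Sigma$ be any $m\times m$ Hermitian matrix, with eigenvalues $\sigma_1,\dots,\sigma_m$. Put $\chi(s)=\det(\mathbf I+s\mathbf\Sigma)$, and let $\chi_j$ consist of the terms of $\chi$ of degree less than $j$. Define

$$g_j(b)=-(j-1)!\sum_{\sigma>0}\operatorname*{Res}_{s=-1/\sigma}\frac{\chi_j(s)\,e^{sb}}{s^j\,\chi(s)},\tag{1}$$

where the sum is over the distinct positive eigenvalues. Thus $g_j$ is a finite sum of polynomials times exponentials. If the positive eigenvalues are simple, then

$$g_j(b)=(j-1)!\sum_{l:\,\sigma_l>0}\frac{e^{(l)}_{j-1}\;e^{-b/\sigma_l}}{\prod_{p\ne l}(1-\sigma_p/\sigma_l)},\tag{2}$$

where $e^{(l)}_r$ is the $r$th elementary symmetric polynomial in $(\sigma_p)_{p\neq l}$.

For an $n\times n$ matrix $\mathbf B$ with eigenvalues $b_1,\dots,b_n$, set

$$\Phi(z;\mathbf\Sigma,\mathbf B)=\frac{\det\big[\,b_i^{j-1}+(z-1)\,g_j(b_i)\,\big]_{i,j=1}^n}{\det\big[\,b_i^{j-1}\,\big]_{i,j=1}^n}.\tag{3}$$

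This is a symmetric entire function of the $b_i$, and hence an entire function of $\mathbf B$. If an eigenvalue has multiplicity $\nu$, its rows in both determinants are replaced by their derivatives of orders $0,\dots,\nu-1$.

*Theorem 1:* Let $\mathbf\Sigma$ be Hermitian, possibly singular or indefinite, and let $\mathbf B$ be positive definite. The number $N$ of positive eigenvalues of $\mathbf G^\dagger\mathbf\Sigma\mathbf G-\mathbf B$ satisfies

$$E[z^N]=\Phi(z;\mathbf\Sigma,\mathbf B).\tag{4}$$

*Proof:* See Appendix A. ∎

*Corollary 1:* Let $\mathbf X=\mathbf\Sigma^{1/2}\mathbf G\mathbf\Omega^{1/2}$, where $\mathbf\Sigma\succeq0$, and $\mathbf\Omega\succ0$ has eigenvalues $\omega_i$. Put $b_i=x/\omega_i$. Then $E[z^{N(x)}]=\Phi(z;\mathbf\Sigma,x\mathbf\Omega^{-1})$, and for $1\le k\le n$ the c.d.f. of $\lambda_k$ is

$$F_k(x)=\sum_{r=0}^{k-1}[z^r]\,\Phi(z;\mathbf\Sigma,x\mathbf\Omega^{-1})=\frac1{\Delta(b)}\sum_{\substack{J\subseteq\{1,\dots,n\}\\|J|<k}}\det\mathbf\Psi_J(x).\tag{5}$$

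Here $[z^r]$ extracts a coefficient, and

$$(\mathbf\Psi_J(x))_{i,j}=\begin{cases}g_j(b_i),&j\in J,\\ b_i^{j-1}-g_j(b_i),&j\notin J.\end{cases}$$

In particular,

$$\Pr(\lambda_1\le x)=\frac{\det[\,b_i^{j-1}-g_j(b_i)\,]}{\Delta(b)},\qquad \Pr(\lambda_n>x)=\frac{\det[\,g_j(b_i)\,]}{\Delta(b)}.\tag{6}$$

*Proof:* We have $\mathbf X^\dagger\mathbf X-x\mathbf I=\mathbf\Omega^{1/2}(\mathbf G^\dagger\mathbf\Sigma\mathbf G-x\mathbf\Omega^{-1})\mathbf\Omega^{1/2}$, and congruence preserves the number of positive eigenvalues. Also, $\lambda_k\le x$ exactly when $N(x)<k$. Now apply Theorem 1 and expand (3) by linearity in its columns. ∎

The case $k=1$ is the distribution found in [1], and $k=m=n$ is the smallest eigenvalue result of [3]. A singular $\mathbf\Omega$ is handled by restricting to its range. Replacing $\mathbf X$ by $\mathbf X^\dagger$ if necessary, the determinant has order $\min(m,n)$, compared with $\max(m,n)$ in [1].

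*Theorem 2:* In Theorem 1, $N$ is distributed as a sum of $n$ independent Bernoulli variables. For distinct $b_i$, their means are the eigenvalues of $[b_i^{j-1}]^{-1}[g_j(b_i)]$.

*Proof:* See Appendix B. ∎

Such a decomposition is standard for determinantal processes with Hermitian kernels [13, Ch. 4], but the kernel underlying (4) need not be Hermitian. Theorem 2 shows that the law of $N(x)$ is log-concave for every pair of correlation matrices. It also gives

$$F_1(x)\le e^{-E[N(x)]},\qquad \Pr(\lambda_k>x)\le \frac{E[N(x)]^k}{k!}.$$

### B. Probability Density Functions

*Corollary 2:* In Corollary 1, let $k\le\operatorname{rank}\mathbf\Sigma$. The p.d.f. of $\lambda_k$ is

$$f_k(x)=\frac1{\Delta(b)}\sum_{|J|<k}\sum_{i=1}^n\det\mathbf\Psi_J^{(i)}(x)-\frac{n(n-1)}{2x}F_k(x),\tag{7}$$

where $\mathbf\Psi^{(i)}_J$ is $\mathbf\Psi_J$ with row $i$ differentiated in $x$.

*Proof:* Differentiate (5), noting that $\Delta(b)$ is proportional to $x^{n(n-1)/2}$. ∎

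All the marginal p.d.f.s are therefore elementary functions. This fails for the joint p.d.f.

*Proposition 1:* Let $m=n=2$, and let $\mathbf\Sigma,\mathbf\Omega\succ0$ each have distinct eigenvalues. Let $f$ be the joint p.d.f. of $(\lambda_1,\lambda_2)$. For every $\rho>0$, the function $y\mapsto f(\rho y,\rho/y)$, $y>1$, is not elementary.

*Proof:* By [2] (see also [1, Eq. (58)]), $f$ is a nonzero constant times $(\lambda_1-\lambda_2)h$, where

$$h=\sum_{k>l\ge0}\frac{(-1)^{k+l}A_{kl}(\sigma^{-1})A_{kl}(\omega^{-1})A_{kl}(\lambda)}{(k-l)\,k!\,l!},\qquad A_{kl}(u)=u_1^ku_2^l-u_1^lu_2^k.$$

The operator $\lambda_1\partial_{\lambda_1}-\lambda_2\partial_{\lambda_2}$ cancels the factor $k-l$, and the resulting series sums to

$$\frac{d}{dy}h(\rho y,\rho/y)=\frac1y\sum_{i,j=1}^2(-1)^{i+j}\exp\Big(-\frac{\rho y}{\sigma_i\omega_j}-\frac{\rho}{y\,\sigma_{3-i}\omega_{3-j}}\Big).$$

We use Liouville's theorem [14, Ch. III]. Suppose that $r_i,q_i$ are rational, and that the $q_i$ and their pairwise differences are nonconstant. If $\sum r_ie^{q_i}$ has an elementary primitive, then each $r_i$ equals $R_i'+q_i'R_i$ for some rational $R_i$.

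The exponent with the largest $\sigma_i\omega_j$ occurs only once above. If $h$ were elementary, there would thus be a rational solution of $R'+(d/y^2-c)R=1/y$, with $c,d>0$. Any finite pole of $R$ produces a pole of order at least two on the left. So $R$ is a nonzero polynomial, and the left side does not tend to zero at infinity. This is a contradiction. ∎

### C. Nonzero Mean with Correlation at One End

*Theorem 3:* Let $\mathbf X=(\mathbf M+\mathbf G)\mathbf\Omega^{1/2}$, where $\mathbf\Omega\succ0$ and $\mathbf M$ has rank $r\geq1$. Write $\mathbf M^\dagger\mathbf M=\mathbf V\mathbf V^\dagger$ with $\mathbf V$ of size $n\times r$, and put $\mathbf\Theta=\mathbf V^\dagger\mathbf V$. For any $\rho>\|\mathbf\Theta\|$,

$$E[z^{N(x)}]=c_{m,r}\int_{U(r)}\frac{e^{\operatorname{tr}(\mathbf T-\mathbf\Theta)}\det(\mathbf T)^r}{\det(\mathbf T-\mathbf\Theta)^m}\,\Phi\big(z;\mathbf I_m,\,x\mathbf\Omega^{-1}(\mathbf I-\mathbf V\mathbf T^{-1}\mathbf V^\dagger)\big)\,d\mathbf U.\tag{8}$$

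Here $\mathbf T=\rho\mathbf U$, $d\mathbf U$ is the Haar probability measure, and $c_{m,r}=\prod_{j=1}^r(m-j)!/(r-j)!$.

*Proof:* See Appendix C. ∎

For the rank-one model of [8], [9], this is a single integral over a circle. It gives every ordered eigenvalue, for all $m$ and $n$.

### D. Limits of Exact Evaluation

Consider the following *outage problem*. The input consists of the parameters of $\mathbf X$, with rational real and imaginary parts, a rational $x>0$, and an integer $\tau$ written in unary. The output is $\Pr(\lambda_1\le x)$ to within $2^{-\tau}$.

For $\mathbf X=\mathbf\Sigma^{1/2}\mathbf G\mathbf\Omega^{1/2}$ with $\mathbf\Sigma,\mathbf\Omega\succ0$, formula (3) solves this problem in polynomial time, and does the same for every $\lambda_k$. Indeed, approximate the eigenvalues of $\mathbf\Sigma$ and $\mathbf\Omega$ by distinct rationals to polynomially many bits. This changes the Gaussian law by less than $2^{-\tau-1}$ in total variation. Then evaluate (2) and (3) at $n+1$ values of $z$ and interpolate.

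*Theorem 4:* The outage problem is #P-hard, under polynomial-time Turing reductions, for each of the following families.

(a) $\mathbf X$ has independent $\mathcal{CN}(0,v_{ij})$ entries, with arbitrary $v_{ij}\ge0$.

(b) $\mathbf X=\mathbf\Sigma^{1/2}(\mathbf M+\mathbf G)\mathbf\Omega^{1/2}$, with $\mathbf\Sigma,\mathbf\Omega\succ0$ and $\operatorname{rank}\mathbf M\le1$.

(c) $\mathbf X=(\mathbf M+\mathbf G)\mathbf\Omega^{1/2}$, with $\mathbf\Omega\succ0$ and $\mathbf M$ of arbitrary rank.

Parts (b) and (c) remain true under the restriction $\|\mathbf M\|_F\le1$.

*Proof:* See Appendix D. ∎

Unless the permanent is computable in polynomial time, none of these families has an analogue of (3), meaning a formula that can be evaluated in polynomial time. The theorem concerns high precision and growing dimension. It does not exclude formulas for fixed dimensions, or Monte-Carlo estimates of modest accuracy.

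## III. SYSTEM MODEL

Let the $N_r\times N_t$ channel be $\mathbf H=\mathbf R^{1/2}\mathbf H_w\mathbf S^{1/2}$, where $\mathbf H_w$ has independent $\mathcal{CN}(0,1)$ entries, and $\mathbf R$ and $\mathbf S$ are the receive and transmit correlation matrices. The noise is white with unit variance. A symbol sent with power $\bar\gamma$ along the $k$th right singular vector, and received along the corresponding left singular vector, has SNR

$$\gamma_k=\bar\gamma\,\lambda_k(\mathbf H^\dagger\mathbf H),\qquad 1\le k\le\min(N_r,N_t).$$

The case $k=1$ is MIMO-MRC. Corollary 1 applies with $(\mathbf\Sigma,\mathbf\Omega)$ equal to either $(\mathbf R,\mathbf S)$ or $(\mathbf S,\mathbf R)$.

## IV. PERFORMANCE ANALYSIS OF THE EIGENMODES

### A. Outage Probability

The outage probability of mode $k$ at threshold $\gamma_{\rm th}$ is $F_k(\gamma_{\rm th}/\bar\gamma)$.

Since Theorem 1 allows an indefinite $\mathbf\Sigma$, it also covers interference together with noise. Let $\mathbf R\succ0$, and let the interference channel be $\mathbf H_I=\mathbf R^{1/2}\mathbf H_w'\mathbf S_I^{1/2}$. Here $\mathbf H'_w$ is an independent standard Gaussian matrix, and $\mathbf S_I\succeq0$ contains the powers and correlations of the interferers. Under optimum combining, the signal-to-interference-plus-noise ratios are the eigenvalues of $\bar\gamma\mathbf H^\dagger(\mathbf I+\mathbf H_I\mathbf H_I^\dagger)^{-1}\mathbf H$.

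The number of these exceeding $\gamma_{\rm th}$ is the number of positive eigenvalues of $\bar\gamma\mathbf H\mathbf H^\dagger-\gamma_{\rm th}(\mathbf I+\mathbf H_I\mathbf H_I^\dagger)$. After congruence by $\mathbf R^{-1/2}$, Theorem 1 gives its generating function as

$$\Phi\big(z;\ \operatorname{diag}(\bar\gamma\mathbf S,\,-\gamma_{\rm th}\mathbf S_I),\ \gamma_{\rm th}\mathbf R^{-1}\big).\tag{9}$$

### B. Symbol Error Rate

Without interference, expanding (5) gives a finite sum

$$F_k(x)=\sum_\nu c_\nu\,x^{q_\nu}e^{-\mu_\nu x},\qquad q_\nu\in\mathbb Z,\quad\mu_\nu\ge0.$$

*Corollary 3:* For any numbers of antennas, a modulation with SER $P_k=E[\alpha Q(\sqrt{2\beta\gamma_k})]$ satisfies

$$P_k=\frac{\alpha\sqrt{\beta\bar\gamma}}{2\sqrt\pi}\sum_\nu\frac{c_\nu\,\Gamma(q_\nu+\frac12)}{(\beta\bar\gamma+\mu_\nu)^{q_\nu+1/2}}.\tag{10}$$

*Proof:* Put $I(s)=\int_0^\infty x^{s-1}e^{-\beta\bar\gamma x}F_k(x)\,dx$, which is holomorphic for $\operatorname{Re}s>0$. Integration by parts, as in [1, Eq. (24)], gives $P_k=\alpha\sqrt{\beta\bar\gamma}\,I(\tfrac12)/(2\sqrt\pi)$. For large $\operatorname{Re}s$, termwise integration gives

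$$I(s)=\sum_\nu c_\nu\Gamma(q_\nu+s)(\beta\bar\gamma+\mu_\nu)^{-q_\nu-s}.$$

Each term has poles only at integers, so the identity continues to $s=\frac12$. ∎

## V. A NUMERICAL EXAMPLE

The smallest eigenvalue of a $3\times2$ channel is not given in [1] or [3]. Let $\mathbf\Sigma$ have eigenvalues $1,\frac12,\frac13$, and let $\mathbf\Omega$ have eigenvalues $1,\frac12$. From (2),

$$g_1(b)=3e^{-b}-3e^{-2b}+e^{-3b},\qquad g_2(b)=\tfrac52e^{-b}-4e^{-2b}+\tfrac32e^{-3b}.$$

Substituting $b_1=x$ and $b_2=2x$ in (6) yields

$$\Pr(\lambda_2>x)=\frac{9e^{-4x}-13e^{-5x}+5e^{-7x}-e^{-8x}}{2x}=1-\frac{77}{6}x^2+O(x^3).$$

The weaker mode therefore has diversity order two. For BPSK ($\alpha=\beta=1$), (10) gives

$$P_2=\frac12+\frac{\sqrt{\bar\gamma}}2\Big(9\sqrt{\bar\gamma+4}-13\sqrt{\bar\gamma+5}+5\sqrt{\bar\gamma+7}-\sqrt{\bar\gamma+8}\Big).$$

## VI. CONCLUSION

The maximum eigenvalue distribution of [1] is the constant term of a real-rooted determinantal polynomial, whose other coefficients give all the remaining ordered eigenvalues. With correlation at one end, a rank-one line-of-sight component costs one further integral. With correlation at both ends, the same component makes high-precision evaluation #P-hard, as does replacing the Kronecker structure by a general variance profile. The real-valued analogue of Theorem 1 is not addressed here.

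## APPENDIX

### A. Proof of Theorem 1

The case $\mathbf\Sigma=0$ is trivial, so assume $\mathbf\Sigma\ne0$. The polynomial $\det(\mathbf B-\mathbf G^\dagger\mathbf\Sigma\mathbf G)$ is nonzero at $\mathbf G=0$, and hence almost surely. Thus $E[z^N]$ is continuous in $\mathbf B$, and we may assume $b_1<\dots<b_n$.

By unitary invariance, $N$ is distributed as the number of negative eigenvalues of $\mathbf B-\sum_l\sigma_l\mathbf g_l\mathbf g_l^\dagger$, where the $\mathbf g_l$ are independent standard complex Gaussian vectors. The eigenvalue density (11) of this matrix is a known result for Pólya ensembles shifted by a fixed matrix [11]. We derive it from the rank-one calculation of [12], which needs no smoothness assumptions.

For $\sigma\ne0$, let $f_\sigma(y)=|\sigma|^{-1}e^{-y/\sigma}\mathbb 1(y/\sigma>0)$. Take $\sigma>0$, work in an eigenbasis of $\mathbf B$, and put $a_i=\sigma|(\mathbf g)_i|^2$. The eigenvalues $\mu_j$ of $\mathbf B-\sigma\mathbf g\mathbf g^\dagger$ satisfy

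$$\frac{\prod_j(t-\mu_j)}{\prod_i(t-b_i)}=1+\sum_i\frac{a_i}{t-b_i},\qquad\text{so that}\qquad a_i=\frac{\prod_j(b_i-\mu_j)}{\prod_{l\ne i}(b_i-b_l)}.$$

This is a bijection between $a\in(0,\infty)^n$ and the region $\mu_1<b_1<\dots<\mu_n<b_n$. Moreover, $\sum a_i=\sum(b_i-\mu_i)$. Since $\partial a_i/\partial\mu_j=-a_i/(b_i-\mu_j)$, Cauchy's determinant gives the absolute Jacobian $\Delta(\mu)/\Delta(b)$.

For ordered $\mu$, the indicator of the interlacing region is $\det[\mathbb 1(\mu_j<b_i)]$. The density of $\mu$ is therefore

$$\frac{\Delta(\mu)}{\Delta(b)}\det[f(b_i-\mu_j)],\tag{11}$$

with $f=f_\sigma$. This calculation does not use positivity of the $b_i$, and reflection extends it to $\sigma<0$.

When successive updates are composed, the intermediate Vandermonde factors cancel. Andréief's identity,

$$\int_{t_1<\dots<t_n}\det[\phi_i(t_k)]\det[\psi_j(t_k)]\,dt=\det\Big[\int\phi_i\psi_j\Big],$$

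then shows that (11) holds for the full sum, with $f$ the convolution of the $f_{\sigma_l}$ over all $\sigma_l\neq0$.

Let $w(t)=z$ for $t<0$ and $w(t)=1$ for $t\ge0$. For any monic polynomials $\pi_j$ of degree $j-1$, we have $\Delta(\mu)=\det[\pi_j(\mu_i)]$. A further use of Andréief's identity gives

$$E[z^N]=\frac1{\Delta(b)}\det\Big[\int f(b_i-t)\,\pi_j(t)\,w(t)\,dt\Big].\tag{12}$$

Convolution with $f_\sigma$ is inverted by $1+\sigma\,d/dt$. Choose $\pi_j=\chi(d/dt)\,t^{j-1}$, so that $f*\pi_j=t^{j-1}$. The $(i,j)$ entry in (12) becomes

$$b_i^{j-1}+(z-1)\int_0^\infty f(b_i+u)\,\pi_j(-u)\,du.\tag{13}$$

The bilateral Laplace transform of $f$ is $1/\chi$. By partial fractions, for $y>0$,

$$f(y)=\frac1{2\pi\mathrm i}\oint\frac{e^{sy}}{\chi(s)}\,ds,$$

where the contour lies in $\operatorname{Re}s<0$ and encloses the negative zeros of $\chi$. On this contour, $\int_0^\infty(-u)^ke^{su}du=-k!/s^{k+1}$, and hence

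$$\int_0^\infty\pi_j(-u)e^{su}\,du=-(j-1)!\,\frac{\chi_j(s)}{s^j}.$$

The integral in (13) is therefore $g_j(b_i)$, which proves (4). Formula (2) follows from (1) and the telescoping identity $\chi_j(-1/\sigma_l)=e^{(l)}_{j-1}(-1/\sigma_l)^{j-1}$. ∎

### B. Proof of Theorem 2

It suffices to show that $E[z^N]$ has no zero outside $(-\infty,0]$, since it then factors as $\prod_{i=1}^n(1+(z-1)p_i)$ with $p_i\in[0,1]$. Comparison with (3) identifies the $p_i$. By Hurwitz's theorem we may assume that the $b_i$ are distinct. We may also assume $\mathbf\Sigma\ne0$.

Suppose that $z\notin(-\infty,0]$ is a zero. By (12), there is a nonzero complex polynomial $p$ of degree at most $n-1$ such that $f*(pw)$ vanishes at every $b_i$. The same is then true of $f*h_\theta$, where

$$h_\theta=\operatorname{Re}(e^{\mathrm i\theta}pw),\qquad\theta\in[0,\pi).$$

We first choose $\theta$ so that $h_\theta$ has few sign changes. Write $p=p_0p_1$, where $p_0$ has real coefficients and $p_1$ has no real zeros. Follow the curve $t\mapsto p_1(t)w(t)$, bridging its jump at $0$ by a straight segment. This curve avoids the origin.

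Each linear factor of $p_1$ contributes at most $\pi$ to the total variation of the argument, and the segment contributes $|\arg z|<\pi$. The total variation is thus less than $\pi(\deg p_1+1)$. It also equals the integral over $\theta\in[0,\pi)$ of the number of times the curve meets the line $\operatorname{Re}(e^{\mathrm i\theta}\zeta)=0$. For some $\theta$, that number is therefore at most $\deg p_1$. For this $\theta$, the function $h_\theta$ has finitely many zeros and at most $n-1$ sign changes.

We now use the classical variation-diminishing argument [15]. Let $u$ be a continuous, piecewise $C^1$ function of polynomial growth, which has $n$ distinct zeros and vanishes on no interval. For $\sigma\ne0$, the function $e^{t/\sigma}u(t)$ vanishes at these zeros and at one of $\pm\infty$. Its derivative takes both signs in each of the $n$ intervening intervals. Hence so does $u+\sigma u'$.

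Start with $u=f*h_\theta$ and remove the factors $f_{\sigma_l}$ one at a time in this way. Every function before the last is continuous, so its sign changes supply $n$ distinct zeros for the next step. None vanishes on an interval, since otherwise $h_\theta$ would. We conclude that $h_\theta$ has at least $n$ sign changes, a contradiction. ∎

### C. Proof of Theorem 3

Put $\mathbf Y=\mathbf M+\mathbf G$. Its density relative to the standard Gaussian law is $\exp(-\operatorname{tr}\mathbf\Theta+2\operatorname{Re}\operatorname{tr}\mathbf M^\dagger\mathbf Y)$. Since $N(x)$ is invariant under left multiplication of $\mathbf Y$ by $U(m)$, we may average this density over that group. By James' integral [16], the average is

$$e^{-\operatorname{tr}\mathbf\Theta}\,{}_0\tilde F_1(m;\mathbf V^\dagger\mathbf Y^\dagger\mathbf Y\mathbf V),\qquad {}_0\tilde F_1(m;\mathbf W)=\sum_\kappa\frac{s_\kappa(\mathbf W)}{h_\kappa[m]_\kappa}.$$

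Here $\kappa$ runs over partitions with at most $r$ parts, $s_\kappa$ is the Schur polynomial, $h_\kappa$ is the hook product, and $[m]_\kappa=\prod_{j=1}^r(\kappa_j+m-j)!/(m-j)!$.

We use the representation

$${}_0\tilde F_1(m;\mathbf W)=c_{m,r}\int_{U(r)}e^{\operatorname{tr}\mathbf T+\operatorname{tr}(\mathbf T^{-1}\mathbf W)}\det(\mathbf T)^{r-m}\,d\mathbf U.\tag{14}$$

To verify it, expand both exponentials using $e^{\operatorname{tr}\mathbf T}=\sum_\mu s_\mu(\mathbf T)/h_\mu$. Schur orthogonality pairs $s_\kappa(\mathbf T^{-1}\mathbf W)$ only with the partition $\mu_j=\kappa_j+m-r$, and leaves the term $s_\kappa(\mathbf W)/(h_\kappa h_\mu s_\mu(\mathbf I_r))$. The hook-content formula gives $h_\mu s_\mu(\mathbf I_r)=[r]_\mu=c_{m,r}[m]_\kappa$, proving (14).

For $\mathbf P\succ0$, Theorem 1 and the substitution $\mathbf Y=\mathbf G\mathbf P^{-1/2}$ give

$$\pi^{-mn}\int z^{N(x)}e^{-\operatorname{tr}(\mathbf P\mathbf Y^\dagger\mathbf Y)}\,d\mathbf Y=\det(\mathbf P)^{-m}\,\Phi(z;\mathbf I_m,x\mathbf\Omega^{-1}\mathbf P).\tag{15}$$

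Both sides are holomorphic on the convex domain $\mathbf P+\mathbf P^\dagger\succ0$, so (15) holds throughout it.

Now insert (14) and apply (15) with $\mathbf P=\mathbf I-\mathbf V\mathbf T^{-1}\mathbf V^\dagger$. The uniform bound $\|\mathbf I-\mathbf P\|\le\|\mathbf\Theta\|/\rho<1$ justifies exchanging the integrals. Since $\det\mathbf P=\det(\mathbf T-\mathbf\Theta)/\det\mathbf T$, we obtain (8). ∎

### D. Proof of Theorem 4

We reduce from the permanent of a 0–1 matrix, equivalently the number of perfect matchings of a bipartite graph. This problem is #P-hard [17].

Call a quantity *accessible* if it can be computed exactly in polynomial time with an oracle for the outage problem. Matrix sizes, polynomial degrees and the integer $\ell$ below are counted in unary. We repeatedly use interpolation: if a polynomial of polynomially bounded degree is accessible at sufficiently many rational points of polynomial bit length, then its coefficients are accessible. These interpolations are nested only a bounded number of times.

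*Step 1: Moments of the characteristic polynomial are accessible.*

Append $\ell$ columns to form $\tilde{\mathbf X}=[\mathbf X,\mathbf Y]$, where $\mathbf Y=\sqrt\Lambda\,\mathbf\Sigma^{1/2}\mathbf G'$ and $\mathbf G'$ is an independent standard Gaussian matrix. Take $\mathbf\Sigma=\mathbf I$ in cases (a) and (c). Then $\tilde{\mathbf X}$ belongs to the same family as $\mathbf X$.

The event $\|\tilde{\mathbf X}\|^2\le x$ is $\mathbf Y\mathbf Y^\dagger\preceq x\mathbf I-\mathbf X\mathbf X^\dagger$. For $\mathbf C\succeq0$, the set $\{\mathbf Y:\mathbf Y\mathbf Y^\dagger\preceq\mathbf C\}$ has volume $\pi^{m\ell}\kappa\det(\mathbf C)^\ell$, where $\kappa=\prod_{j=1}^\ell(j-1)!/(m+j-1)!$ [18]. On our event, the density of $\mathbf Y$ is $(\pi\Lambda)^{-m\ell}\det(\mathbf\Sigma)^{-\ell}$ times a factor between $1-x\operatorname{tr}(\mathbf\Sigma^{-1})/\Lambda$ and $1$. Consequently,

$$\left|\frac{\Lambda^{m\ell}\det(\mathbf\Sigma)^\ell}{\kappa}\Pr(\|\tilde{\mathbf X}\|^2\le x)-E\big[\det(x\mathbf I-\mathbf X\mathbf X^\dagger)^\ell\big]\right|\le\frac{x^{m\ell+1}\operatorname{tr}\mathbf\Sigma^{-1}}{\Lambda}+\frac{E\|\mathbf X\|_F^{2m\ell+2}}{x}.\tag{16}$$

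The last term bounds the contribution of $\|\mathbf X\|^2>x$, where the determinant has modulus at most $\|\mathbf X\|^{2m}$.

Complex Gaussian moments are integers. The expectation on the left of (16) is therefore a polynomial in $x$ with rational coefficients, having a known common denominator of polynomial bit length. The moment on the right is at most exponential in a polynomial of the input length.

Choose a large integer $x$, then a large $\Lambda$, and then the oracle precision. Polynomially many bits suffice at each stage for rounding to recover the expectation exactly. Interpolating in $x$, we find that $E[\det(x\mathbf I-\mathbf X\mathbf X^\dagger)^\ell]$ is accessible for all rational $x$.

For (a), take $m=n$, $\ell=1$ and $x=0$. Expanding the determinant gives the Godsil–Gutman identity $E|\det\mathbf X|^2=\operatorname{per}[v_{ij}]$ [19]. This proves (a).

*Step 2: Passage to a dual matrix integral.*

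From now on $\ell$ is even. Define the polynomial

$$\mathcal D(\mathbf A,\mathbf B,\mathbf M,\mathbf M')=E\left[\det\begin{pmatrix}\mathbf A&\mathbf M+\mathbf G\\ \mathbf M'+\mathbf G^\dagger&\mathbf B\end{pmatrix}^{\ell}\right].$$

At $(\mathbf\Sigma^{-1},\mathbf\Omega^{-1},\mathbf M,\mathbf M^\dagger)$ it equals $(\det\mathbf A\det\mathbf B)^\ell E[\det(\mathbf I-\mathbf X\mathbf X^\dagger)^\ell]$, which is accessible by Step 1.

In case (b), write $\mathbf M=\mathbf u\mathbf v^\dagger$. Interpolation along a line starting at $(\mathbf A,\mathbf B,\mathbf u,\mathbf v)=(\mathbf I,\mathbf I,\mathbf 0,\mathbf 0)$ removes the positivity and norm restrictions. Next let the Hermitian matrices $\mathbf A,\mathbf B$ and the vectors $\mathbf u,\mathbf v$ depend affinely on a real parameter $t$. Interpolate in $t$ and set $t=\mathrm i$. This shows that $\mathcal D$ is accessible for all complex $\mathbf A,\mathbf B$ and all

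$$\mathbf M=\mathbf u_1\mathbf v_1^\dagger,\qquad\mathbf M'=\mathbf v_2\mathbf u_2^\dagger.\tag{17}$$

In case (c), the same argument makes $\mathcal D(a\mathbf I,\mathbf B,\mathbf M,\mathbf M')$ accessible for $a>0$ and all complex $\mathbf B,\mathbf M,\mathbf M'$. The scalar $a$ is absorbed into $\mathbf\Omega$.

Let $\mathbf Z$ be an $\ell\times\ell$ standard complex Gaussian matrix. The usual fermionic duality for chiral Gaussian ensembles (see [20]) reads

$$\mathcal D=E\det\begin{pmatrix}\mathbf A\otimes\mathbf I+\mathbf I\otimes\mathbf Z&\mathbf M\otimes\mathbf I\\ \mathbf M'\otimes\mathbf I&\mathbf B\otimes\mathbf I-\mathbf I\otimes\mathbf Z^\dagger\end{pmatrix}.\tag{18}$$

To check it, write both sides as Berezin integrals over anticommuting vectors $\xi_a,\bar\xi_a$ of length $m$ and $\eta_a,\bar\eta_a$ of length $n$, for $1\le a\le\ell$. The deterministic parts of the exponents coincide. The random parts have equal averages, because

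$$E\,e^{\sum_a(\bar\xi_a\mathbf G\eta_a+\bar\eta_a\mathbf G^\dagger\xi_a)}=e^{-\sum_{a,b}(\bar\xi_a\xi_b)(\bar\eta_b\eta_a)}=E\,e^{\sum_{a,b}(Z_{ab}\bar\xi_a\xi_b-\bar Z_{ab}\bar\eta_b\eta_a)}.$$

We claim that in case (c), $\mathcal D$ is accessible at all arguments. Given $d\times d$ matrices $\mathbf C_0,\mathbf C_1$, put

$$\mathbf A=\mathbf M=t\mathbf I,\qquad\mathbf M'=t\mathbf C_1,\qquad\mathbf B=\mathbf C_0+t\mathbf C_1.$$

By a Schur complement, the determinant in (18) equals

$$\det(t\mathbf I+\mathbf Z)^d\,\det\big(\mathbf C_0\otimes\mathbf I+\mathbf C_1\otimes t\mathbf Z(t\mathbf I+\mathbf Z)^{-1}-\mathbf I\otimes\mathbf Z^\dagger\big).$$

Letting $t\to\infty$ for fixed $\mathbf Z$ identifies the coefficient of $t^{d\ell}$ in this polynomial. Hence

$$E\det(\mathbf C_0\otimes\mathbf I+\mathbf C_1\otimes\mathbf Z+\mathbf C_2\otimes\mathbf Z^\dagger)\tag{19}$$

is accessible for $\mathbf C_2=-\mathbf I$. Multiplication by $-\mathbf C_2^{-1}$ extends this to invertible $\mathbf C_2$, and interpolation along $\mathbf C_2+t\mathbf I$ extends it to every $\mathbf C_2$. Since (18) has the form (19), the claim follows.

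In both (b) and (c), we may therefore use (18) with the rank-one arguments (17).

*Step 3: For all polynomials $p_1,p_2,q_1,q_2$, the quantity*

$$E\det\big(p_1(\mathbf Z)q_1(\mathbf Z^\dagger)-p_2(\mathbf Z)q_2(\mathbf Z^\dagger)\big)\tag{20}$$

*is accessible.*

Suppose first that $p_1,q_1$ are monic of degree $d$, and that $p_2,q_2$ have smaller degree. Using companion matrices, choose $\mathbf A,\mathbf B$ and the vectors in (17) so that

$$\det(\mathbf A+s\mathbf I)=p_1(s),\qquad\mathbf u_2^\dagger(\mathbf A+s\mathbf I)^{-1}\mathbf u_1=\frac{p_2(s)}{p_1(s)},$$

$$\det(s\mathbf I-\mathbf B)=q_1(s),\qquad\mathbf v_1^\dagger(\mathbf B-s\mathbf I)^{-1}\mathbf v_2=\frac{q_2(s)}{q_1(s)}.$$

Since $\ell$ is even, the determinant in (18) is

$$\det p_1(\mathbf Z)\,\det\Big(\mathbf I-\frac{p_2}{p_1}(\mathbf Z)\,\frac{q_2}{q_1}(\mathbf Z^\dagger)\Big)\det q_1(\mathbf Z^\dagger),$$

which is the determinant in (20). For general polynomials, take $d$ larger than all four degrees. Apply the result to $(s^d+tp_1,\ tp_2,\ s^d+tq_1,\ tq_2)$ and extract the coefficient of $t^{2\ell}$.

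*Step 4: Fixing the eigenvalues of $\mathbf Z$.*

Let $x_1,\dots,x_\ell$ be distinct rationals, and likewise $y_1,\dots,y_\ell$. Put $D=\ell^2$. We construct polynomials $w_1,w_2$ such that, for $\zeta\sim\mathcal{CN}(0,1)$,

$$E\big[w_1(\zeta)w_2(\bar\zeta)\,\zeta^a\bar\zeta^b\big]=\sum_{r=1}^\ell x_r^ay_r^b,\qquad0\le a,b\le D.\tag{21}$$

Set $n_s=D+s(2D+1)$ and

$$w_1(t)=\sum_{s=0}^D\sum_{|d|\le D}c_{s,d}\,t^{n_s+d},\qquad w_2(t)=\sum_{s=0}^Dt^{n_s}.$$

We have $E[\zeta^a\bar\zeta^b]=\delta_{ab}\,a!$, and the gaps between the $n_s$ exceed $2D$. The left side of (21) is therefore $\sum_sc_{s,b-a}(n_s+b)!$.

For each fixed $d=b-a$, this gives a subset of the equations of a linear system with matrix $[(n_s+b)!]_{b,s=0}^D$. That matrix is invertible, since $(n_s+b)!/n_s!$ is a monic polynomial of degree $b$ in $n_s$. Thus suitable $c_{s,d}$ can be found in polynomial time.

We next use the Schur decomposition of a Gaussian matrix [13, Ch. 6]. For a polynomial $\mathcal F$ in the entries of $\mathbf Z$ and $\mathbf Z^\dagger$ that is invariant under unitary conjugation,

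$$E\,\mathcal F(\mathbf Z)=\frac1{\prod_{j=1}^\ell j!}\,E\big[|\Delta(\zeta)|^2\,\mathcal F(\operatorname{diag}\zeta+\mathbf T)\big].\tag{22}$$

Here $\mathbf T$ is strictly upper triangular, and the $\zeta_i$ and $T_{ij}$, $i<j$, are independent $\mathcal{CN}(0,1)$ variables. Triangular integrals of this kind were used for mixed matrix moments by Eynard and Prats Ferrer [21].

For polynomials $\varphi,\psi$ of degree less than $\ell$, define

$$R_\epsilon(x,y)=E\det\big(\varphi(\operatorname{diag}x+\epsilon\mathbf T)-\psi(\operatorname{diag}y+\epsilon\mathbf T^\dagger)\big).$$

The polynomial $|\Delta(\zeta)|^2R_1(\zeta,\bar\zeta)$ has degree at most $D$ in each $\zeta_i$ and each $\bar\zeta_i$. Apply (22), and then apply (21) in each variable. The Vandermonde factors remove all terms with a repeated index $r$, leaving

$$E\det\Big(w_1(\mathbf Z)\big(\varphi(\mathbf Z)-\psi(\mathbf Z^\dagger)\big)w_2(\mathbf Z^\dagger)\Big)=\frac{\Delta(x)\Delta(y)}{\prod_{j=1}^\ell j!}\sum_{\pi\in S_\ell}R_1(x_\pi,y_\pi).$$

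The left side has the form (20), so the sum on the right is accessible. Replace $x,y,\varphi(t),\psi(t)$ by $x/\epsilon,\ y/\epsilon,\ \varphi(\epsilon t),\ \psi(\epsilon t)$. This makes $\sum_\pi R_\epsilon(x_\pi,y_\pi)$ accessible for nonzero rational $\epsilon$. It is a polynomial in $\epsilon$ of degree less than $\ell^2$, so its coefficients are accessible too.

*Step 5: Extracting a permanent.*

Split $\{1,\dots,\ell\}$ into two sets $L,L'$ of equal size. By Lagrange interpolation, choose $\varphi,\psi$ with $\varphi(x_i)=\psi(y_i)=\mathbb 1(i\in L)$. The matrix defining $R_\epsilon$ is then $\epsilon\mathbf Q+O(\epsilon^2)$, where $Q_{ii}=0$ and, for $i<j$,

$$Q_{ij}=\frac{\varphi(x_i)-\varphi(x_j)}{x_i-x_j}\,T_{ij},\qquad Q_{ji}=-\frac{\psi(y_i)-\psi(y_j)}{y_i-y_j}\,\bar T_{ij}.$$

Only permutations consisting entirely of 2-cycles contribute to $E\det\mathbf Q$. Including its sign, the cycle $(i\,j)$ contributes $1/((x_i-x_j)(y_i-y_j))$ if it joins $L$ to $L'$, and zero otherwise. The result does not depend on the order of the pairs $(x_i,y_i)$.

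The coefficient of $\epsilon^\ell$ in $\sum_\pi R_\epsilon(x_\pi,y_\pi)$ is thus $\ell!$ times

$$\operatorname{per}\left[\frac1{(x_i-x_j)(y_i-y_j)}\right]_{i\in L,\ j\in L'},\tag{23}$$

and this permanent is accessible.

*Step 6: Encoding a graph.*

Take a bipartite graph with sides of equal size, and label its vertices and edges by distinct positive integers, with edge labels larger than vertex labels. Replace each edge $e=vv'$ by the path

$$v,\quad(v,e),\quad(v',e),\quad v'.$$

The new graph is bipartite, with sides $L,L'$ of equal size. Let $\ell$ be its number of vertices. It has the same number of perfect matchings as the original, because a perfect matching uses either the middle edge of each path or both outer edges.

For rational $0<\delta\le\frac14$, give an original vertex $v$ the coordinates $(x,y)=(v,v)$. Give the new vertex $(v,e)$, where $e=vv'$, the coordinates

$$x=v+\frac\delta{e-v},\qquad y=e+\frac\delta{2(v-v')}.$$

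The $x$-coordinates are distinct, as are the $y$-coordinates. For $i\in L$ and $j\in L'$ there are two cases.

- If $i$ and $j$ are adjacent, substitution shows that $(x_i-x_j)(y_i-y_j)/\delta$ lies within $\delta$ of $1$.
- If they are not adjacent, then $|x_i-x_j|$ and $|y_i-y_j|$ are both at least $1-\delta$.

Hence $\delta$ times the matrix in (23) differs entrywise by at most $2\delta$ from the biadjacency matrix of the new graph. It follows that $\delta^{\ell/2}$ times (23) differs from the number of perfect matchings by at most $\ell!\,2^\ell\delta$. Taking $\delta=1/(2^{\ell+2}\,\ell!)$ and rounding recovers that number. This proves (b) and (c). ∎
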